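# A short proof of the continuity of SRB entropy for endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Oliveira and Tahzibi proved that the SRB entropy varies continuously in families of smooth maps with uniform Markov induced maps, even in the presence of critical points. We give a short, complete proof. It uses no Lyapunov exponents, no Pesin theory, no tower and no prior form of Abramov's formula. The entropies of the map and of the induced map are compared by counting itineraries, and continuity then follows from a single weak\* limit.

## 1. The theorem

Let $M$ be a compact Riemannian manifold, $\Delta\subset M$ a ball, and $m$ the volume, normalized so that $m(\Delta)=1$. Fix $\ell$ such that any two points of $\Delta$ are joined inside $\Delta$ by a curve of length at most $\ell$. Nothing else about the shape of $\Delta$ will be used.

Let $f:M\to M$ be a $C^1$ map, possibly with critical points. An *inducing scheme* for $f$ consists of a countable partition $\mathcal P$ of a full measure subset of $\Delta$ and an $m$-integrable function $\tau:\Delta\to\{1,2,\dots\}$, constant on each atom of $\mathcal P$. The induced map $F(x)=f^{\tau(x)}(x)$ must satisfy the following, for some $0<\kappa<1$ and $K>0$, all $\omega\in\mathcal P$ and all $x,y\in\omega$:

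- **(i₁)** $F:\omega\to\Delta$ is a diffeomorphism;
- **(i₂)** $\|DF(x)^{-1}\|<\kappa$;
- **(i₃)** $\left|\dfrac{\det DF(x)}{\det DF(y)}-1\right|\le K\operatorname{dist}(Fx,Fy)$.

The time $\tau$ need not be a first return time. We write $J=|\det DF|$.

The map $F$ has a unique invariant probability $\nu\ll m$ (Lemma 1 below). Put $\bar\tau=\int\tau\,d\nu$. The *SRB measure* of the scheme is

$$
\mu(A)=\frac1{\bar\tau}\int_\Delta\ \sum_{j=0}^{\tau(x)-1}\mathbf 1_A(f^jx)\,d\nu(x). \tag{1}
$$

In the notation of [AOT], $\nu=\mu_F$, $\bar\tau=\mu_f^*(M)$ and $\mu=\mu_f$.

**Theorem.**

**(a)** *For every map $f$ with an inducing scheme,*

$$
h_\mu(f)=\frac{h_\nu(F)}{\bar\tau}=\frac{\int\log J\,d\nu}{\int\tau\,d\nu}.
$$

**(b)** *Let $f,f_1,f_2,\dots$ have inducing schemes on $\Delta$ with the same constants $\kappa$ and $K$. If $f_n\to f$ in the $C^1$ topology and $\tau_n\to\tau$ in $L^1(m)$, then $h_{\mu_n}(f_n)\to h_\mu(f)$.*

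The main theorem of [AOT] says that $f\mapsto h_{\mu_f}(f)$ is continuous on any family of $C^k$ maps, $k\ge2$, with inducing schemes on a common ball such that

- **(u₁)** $\tau_f$ varies continuously with $f$ in $L^1(m)$;
- **(u₂)** $\kappa$ and $K$ can be chosen independently of $f$.

This is contained in (b), because the $C^k$ topology is metrizable and finer than the $C^1$ topology. The other theorem of [AOT] is the first equality in (a).

## 2. Earlier proofs, and what is new

**The original proof.** The argument of [AOT] runs through eleven lemmas and propositions. It computes $h_\mu(f)$ from Pesin's entropy formula for $C^2$ endomorphisms [L, QZ], the integrability of $\log|\det Df|$ [L], and Oseledets' theorem. It then passes through $L^1$ convergence of the invariant densities of the induced maps, and estimates the resulting integrals by splitting them according to the size of the return times. Alves, Carvalho and Freitas [ACF] proved a version for diffeomorphisms.

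**Later tools.** Pesin theory can be avoided by using a tower. Zweimüller [Z] extended Abramov's formula [Ab] from first return times to general inducing times, which gives the first equality in (a). The standard route has three stages: build a tower on which $F$ is a first return map, apply Abramov's theorem there, and show that the projection to $M$ loses no entropy. The last stage is supplied by Buzzi's theorem on countable-to-one extensions [B]. See [CTW, §7] for a recent account through a tower, and [DKL] for an elementary proof in the first return case.

Alves and Mesquita [AM] obtain the entropy formula from a tower, Buzzi's theorem and a volume lemma. Their computation needs the natural partition of the tower to have finite entropy, which amounts to $\int\tau\log J\,dm<\infty$.

The simplest proof I can assemble from this literature therefore combines the classical Lemma 1 below, the three-stage tower argument, and the convergence estimates of [AOT, §§3 and 5].

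**What is new.** The contribution is the proof, which replaces the last two of those ingredients.

1. *A direct count replaces the tower and both theorems applied to it* (§5). An $f$-itinerary is a concatenation of blocks, one for each step of $F$, and the only difficulty is to find where the blocks end. We let the first letter of a block announce $\min(\tau,L)$. The missing number $(\tau-L)^+$ has arbitrarily small entropy when $L$ is large.

2. *Strong convergence of the densities and the tail estimates are dropped* (§6). Along a fast subsequence all the integrands converge in $L^1$ by dominated convergence, so weak\* convergence of the densities suffices. This also bypasses a step in [AOT, Proposition 3.3], where an $L^1$-convergent subsequence is extracted from an $L^\infty$ bound. Such a bound alone gives only a weak\* limit.

**Borrowed ideas.** Lemma 1 goes back to Rényi [Re] and Rokhlin [Ro]. Its proof is the usual one, close to that in [AOT], and is included for completeness. Identifying a limit density by uniqueness is as in [AOT, ACF]. The count in §5 adapts the principle that a prefix-free code conserves entropy; see [TBH] and the work of Nishiara–Morita and Goto et al. cited there. Paying for an unbounded time change with a partition of small entropy is familiar from orbit equivalence theory [Au, KL].

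## 3. Textbook facts

We use Birkhoff's theorem, the sequential weak\* compactness of closed balls in $L^\infty(m)$, and the following facts on entropy [VO, Chapter 9].

Let $T$ preserve a probability $\lambda$, and let $\alpha$ be a countable partition with $H_\lambda(\alpha)<\infty$. Write $\alpha^n=\bigvee_{i=0}^{n-1}T^{-i}\alpha$, and let $\alpha(x)$ be the atom containing $x$. Thus $\alpha^n(x)$ records the itinerary $\alpha(x),\dots,\alpha(T^{n-1}x)$. We have

$$h_\lambda(T,\alpha)=\lim_n \tfrac1nH_\lambda(\alpha^n)\le H_\lambda(\alpha).$$

The entropy $h_\lambda(T)$ is the supremum of $h_\lambda(T,\alpha)$ over finite partitions, or equivalently over partitions of finite entropy.

**Kolmogorov–Sinai.** If the partitions $\alpha^n$ generate the $\sigma$-algebra mod $0$, then $h_\lambda(T)=h_\lambda(T,\alpha)$.

**Shannon–McMillan–Breiman.** If $\lambda$ is ergodic, then $-\frac1n\log\lambda(\alpha^n(x))\to h:=h_\lambda(T,\alpha)$ almost everywhere.

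In the ergodic case we can therefore choose $\varepsilon_n\to0$ so that the atoms of $\alpha^n$ with measure between $e^{-n(h+\varepsilon_n)}$ and $e^{-n(h-\varepsilon_n)}$ have total measure tending to $1$. Call these atoms *typical*. Two consequences are immediate:

- **(U)** There are at most $e^{nh+o(n)}$ typical atoms of $\alpha^n$.
- **(L)** For fixed $c>0$, every set of measure at least $c$ meets at least $e^{nh-o(n)}$ atoms of $\alpha^n$.

## 4. The induced map

**Lemma 1.** *Let $C=\exp\big(K\ell/(1-\kappa)\big)$. The map $F$ has a unique invariant probability $\nu\ll m$. It is ergodic, its density lies between $C^{-1}$ and $C$, and $h_\nu(F)=\int\log J\,d\nu<\infty$.*

*Proof.* The inverse branches of $F$ preserve null sets, so each $\mathcal P^n$ is a partition of $\Delta$ mod $0$. Let $\omega\in\mathcal P^n$. Then $F^n:\omega\to\Delta$ is a diffeomorphism. Pulling back curves and using (i₂) gives

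$$\operatorname{dist}(F^ix,F^iy)\le\kappa^{n-i}\ell\qquad(x,y\in\omega,\ 0\le i\le n).$$

In particular $\operatorname{diam}\omega\le\kappa^n\ell$, so the $\mathcal P^n$ generate the Borel sets mod $0$. By (i₃), the Jacobian $J^{(n)}=\prod_{i<n}J\circ F^i$ of $F^n$ satisfies

$$\log\frac{J^{(n)}(x)}{J^{(n)}(y)}\le K\sum_{i=1}^n\kappa^{n-i}\ell\le\log C\qquad(x,y\in\omega).$$

Since $\int_\omega J^{(n)}dm=1$, it follows that

$$
C^{-1}\le m(\omega)\,J^{(n)}(x)\le C\qquad(x\in\omega). \tag{2}
$$

Changing variables, we get for every Borel set $A\subset\Delta$

$$
C^{-1}m(\omega)\,m(A)\le m(\omega\cap F^{-n}A)\le C\,m(\omega)\,m(A). \tag{3}
$$

*Existence.* Summing (3) over $\omega$ shows that the probabilities $\lambda_n=\frac1n\sum_{i<n}F^i_*(m|_\Delta)$ have densities between $C^{-1}$ and $C$. A weak\* limit point of these densities defines a probability $\nu$ with the same bounds. It is invariant because $|\lambda_n(F^{-1}A)-\lambda_n(A)|\le1/n$.

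*Ergodicity and uniqueness.* Suppose $F^{-1}A=A$. By (3), $m(B\cap A)\ge C^{-1}m(B)m(A)$ whenever $B$ is a union of atoms of some $\mathcal P^n$, and hence, by approximation, for every Borel set $B\subset\Delta$. Taking $B=\Delta\setminus A$ gives $m(A)\in\{0,1\}$, so $\nu$ is ergodic. Consequently, for any Borel set $E$, the Birkhoff averages of $\mathbf 1_E$ tend to $\nu(E)$ $m$-almost everywhere. Integrating them against an invariant probability $\nu'\ll m$ gives $\nu'(E)=\nu(E)$.

*Entropy.* If $\Lambda\ge\max_M|\det Df|$, then (i₂) and the chain rule give

$$
0\le\log J\le\tau\log\Lambda, \tag{4}
$$

so $\log J$ is $\nu$-integrable. By (2), $C^{-2}\le\nu(\mathcal P^n(x))\,J^{(n)}(x)\le C^2$. Take logarithms and integrate against $\nu$:

$$\Big|H_\nu(\mathcal P^n)-n\int\log J\,d\nu\Big|\le2\log C.$$

Thus $H_\nu(\mathcal P)<\infty$, and the Kolmogorov–Sinai theorem gives $h_\nu(F)=\int\log J\,d\nu$. ∎

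## 5. Counting itineraries

This step uses no smoothness, injectivity or Markov property.

**Lemma 2.** *Let $f$ be a measurable self-map of a measurable space $M$. Let $\Delta\subset M$ and $\tau:\Delta\to\{1,2,\dots\}$ be measurable, and suppose that $F=f^\tau$ maps $\Delta$ into itself. Let $\nu$ be an ergodic $F$-invariant probability with $\bar\tau=\int\tau\,d\nu<\infty$. Then the probability $\mu$ defined by (1) is $f$-invariant and ergodic, and*

$$h_\nu(F)=\bar\tau\,h_\mu(f).$$

*Proof.* By telescoping in (1),

$$\bar\tau\,\big(\mu(f^{-1}A)-\mu(A)\big)=\int(\mathbf 1_A\circ F-\mathbf 1_A)\,d\nu=0.$$

If $f^{-1}A=A$, then $A\cap\Delta$ is $F$-invariant, so $\mu(A)=\bar\tau^{-1}\int_{A\cap\Delta}\tau\,d\nu$ is $0$ or $1$. Thus $\mu$ is invariant and ergodic. The term $j=0$ in (1) gives

$$
\nu\le\bar\tau\,\mu. \tag{5}
$$

Put $t_n=\sum_{i<n}\tau\circ F^i$, so that $F^nx=f^{t_n(x)}x$. By Birkhoff's theorem, $t_n/n\to\bar\tau$ $\nu$-almost everywhere.

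Below, itineraries and typical atoms refer to $(f,\mu)$ for the partition $\xi$ of $M$, and to $(F,\nu)$ for the partitions $\eta,\alpha,\beta$ of $\Delta$.

**Encoding: $\bar\tau\,h_\mu(f)\le h_\nu(F)$.** Let $\xi$ be a partition of $M$ into $q$ sets. Let $\eta$ be the partition of $\Delta$ according to the word

$$w(x)=\big(\xi(x),\xi(fx),\dots,\xi(f^{\tau(x)-1}x)\big).$$

The weights $(2q)^{-|w|}$ sum to $1$ over all nonempty words $w$. Gibbs' inequality, $-\sum p_w\log p_w\le-\sum p_w\log r_w$ for probability vectors $p$ and $r$, therefore gives

$$
H_\nu(\eta)\le\bar\tau\log(2q)<\infty. \tag{6}
$$

Fix $0<s<\bar\tau$, put $N=\lfloor sn\rfloor$, and let

$$G_n=\{x\in\Delta:\ t_n(x)\ge N,\ \ \eta^n(x)\text{ is typical}\}.$$

Then $\nu(G_n)\to1$, so $\liminf\mu(G_n)\ge1/\bar\tau$ by (5).

On $G_n$ the atom $\eta^n(x)$ determines $\xi^N(x)$: concatenate the words $w(x),\dots,w(F^{n-1}x)$ and keep the first $N$ letters. By (U), $G_n$ meets at most $e^{nh_\nu(F,\eta)+o(n)}$ atoms of $\xi^N$. Comparing with (L),

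$$s\,h_\mu(f,\xi)\le h_\nu(F,\eta)\le h_\nu(F).$$

Let $s\uparrow\bar\tau$ and take the supremum over $\xi$.

**Decoding: $h_\nu(F)\le\bar\tau\,h_\mu(f)$.** Let $\alpha$ be a finite partition of $\Delta$ and let $L\ge1$ be an integer. Write

$$\tau=\min(\tau,L)+(\tau-L)^+.$$

Let $\xi$ be the finite partition of $M$ formed by $M\setminus\Delta$ and the sets $A\cap\{\min(\tau,L)=j\}$, for $A\in\alpha$ and $1\le j\le L$. Let $\beta$ be the partition of $\Delta$ into the level sets of $(\tau-L)^+$.

Put $p_j=\nu(\tau=j)$. The case $q=1$ of (6) says that $-\sum p_j\log p_j<\infty$. Hence $H_\nu(\beta)$ is finite, and

$$
H_\nu(\beta)=-\nu(\tau\le L)\log\nu(\tau\le L)-\sum_{j>L}p_j\log p_j\ \longrightarrow\ 0\quad\text{as }L\to\infty. \tag{7}
$$

Fix $s>\bar\tau$, put $N=\lfloor sn\rfloor$, and now let

$$G_n=\{x\in\Delta:\ t_n(x)\le N,\ \ \xi^N(x)\text{ and }\beta^n(x)\text{ are typical}\}.$$

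Then $\nu(G_n)\to1$. Here we use (5) to see that the union of the atypical atoms of $\xi^N$ has $\nu$-measure tending to $0$.

*On $G_n$ the pair $(\xi^N(x),\beta^n(x))$ determines $\alpha^n(x)$.* Indeed, start from $t_0=0$, and suppose that $t_i(x)$ has been found for some $i<n$. Since $t_i(x)<N$, we can read the letter of $\xi^N(x)$ in position $t_i(x)$. That letter is $\xi(F^ix)$, and it gives both $\alpha(F^ix)$ and $\min(\tau(F^ix),L)$. The letter of $\beta^n(x)$ in position $i$ gives $(\tau(F^ix)-L)^+$. Adding the two numbers gives $\tau(F^ix)$, hence $t_{i+1}(x)$, and we continue.

By (U), $G_n$ therefore meets at most $e^{Nh_\mu(f,\xi)+nh_\nu(F,\beta)+o(n)}$ atoms of $\alpha^n$. Comparing with (L),

$$h_\nu(F,\alpha)\le s\,h_\mu(f,\xi)+h_\nu(F,\beta)\le s\,h_\mu(f)+H_\nu(\beta).$$

Let $s\downarrow\bar\tau$, let $L\to\infty$ using (7), and take the supremum over $\alpha$. ∎

## 6. Proof of the theorem

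**(a)** By Lemma 1, $\nu$ is ergodic, $\bar\tau\le C\int\tau\,dm<\infty$, and $h_\nu(F)=\int\log J\,d\nu$. Apply Lemma 2 on the full measure subset of $\Delta$ where all iterates of $F$ are defined.

**(b)** Let $F_n$, $J_n$ and $\rho_n$ be the induced map of $f_n$, its Jacobian and its invariant density. By Lemma 1, $0\le\rho_n\le C$ with $C$ independent of $n$.

It suffices to show that every subsequence has a further subsequence along which the entropies tend to $h_\mu(f)$. We may therefore assume that

$$\sum_n\|\tau_n-\tau\|_1<\infty\qquad\text{and}\qquad\rho_n\to\rho\ \text{ weak* in }L^\infty(m),$$

where $\rho$ is some probability density on $\Delta$. Since $\big|\int(g_n-g)\rho_n\,dm\big|\le C\|g_n-g\|_1$, we have

$$
g_n\to g\ \text{ in }L^1(m)\quad\Longrightarrow\quad\int g_n\rho_n\,dm\to\int g\rho\,dm. \tag{8}
$$

The function $\tau^*=\tau+\sum_n|\tau_n-\tau|$ is integrable and dominates every $\tau_n$. It is finite almost everywhere and the return times are integers, so for almost every $x$ we have $\tau_n(x)=\tau(x)$ for all large $n$. For each fixed $j$ we have $f_n^j\to f^j$ in $C^1$. Hence

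$$F_n(x)\to F(x)\quad\text{and}\quad J_n(x)\to J(x)\ge1\qquad\text{for almost every }x.$$

By (4), $0\le\log J_n\le\tau^*\log\Lambda$, where $\Lambda=\sup_n\max_M|\det Df_n|<\infty$. Dominated convergence now gives, for every $\varphi\in C^0(M)$,

$$\varphi\circ F_n\to\varphi\circ F\quad\text{and}\quad\log J_n\to\log J\qquad\text{in }L^1(m).$$

By (8) we may pass to the limit in the identity $\int(\varphi\circ F_n)\rho_n\,dm=\int\varphi\rho_n\,dm$. This shows that $\rho\,m$ is $F$-invariant, so $\rho\,m=\nu$ by uniqueness. Finally, (a) and (8) give

$$
h_{\mu_n}(f_n)=\frac{\int(\log J_n)\,\rho_n\,dm}{\int\tau_n\,\rho_n\,dm}\ \longrightarrow\ \frac{\int\log J\,d\nu}{\int\tau\,d\nu}=h_\mu(f),
$$

all the denominators being at least $1$. ∎

## 7. Two remarks

**The entropy formula is a consequence.** The function $\log|\det Df|$ is bounded above, so it can be integrated using (1). The chain rule and (a) give

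$$\int\log|\det Df|\,d\mu=\frac1{\bar\tau}\int\log J\,d\nu=h_\mu(f).$$

Thus the formula and the integrability statement that [AOT] take from Pesin theory both follow from the proof above.

**The applications are unchanged.** The corollaries in [AOT] on non-uniformly expanding maps and Viana maps are obtained by checking (u₁) and (u₂) through [Al, Proposition 5.3]. They follow from (b) in the same way.
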